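\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ra}{\rightarrow}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\kp}{\kappa}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large{\bf Convergence and universal error of self-similar extrapolation
to strong coupling}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}

The question is considered of whether iterated root approximants, built
from a weak-coupling expansion, converge to the true strong-coupling
amplitude. So far this has been judged from numerical examples. An exact
formula is derived for the upper limit of the reduced amplitudes. Under a
positivity condition, the approximants are proved to converge monotonically
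and uniformly up to infinite coupling, with explicit two-sided bounds. For
a range of correction exponents, the $1/k$ term of the error in order $k$
is shown to be universal. It can therefore be removed, without additional
data. Three standard test problems are settled. The amplitudes of the fluid
string converge and obey the universal law. Those of the Debye-H\"uckel
function and of the quartic oscillator do not converge to the true values.

\end{abstract}

\vskip 5mm

{\bf Keywords} Weak-coupling expansions. Strong-coupling amplitudes.
Iterated root approximants. Convergence. Error bounds.

\section{Introduction}

Perturbation theory describes a system at weak coupling $g$, while one often
needs its behavior $Bg^\beta$ at $g\ra\infty$. The exponent $\beta$ usually
follows from scaling. Can the amplitude $B$ be recovered from the
weak-coupling expansion, and with what error?

For this purpose, Gluzman and Yukalov \cite{GY} introduced the {\it iterated
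root approximants}, together with a way of correcting them, and tested them
in orders $k\leq7$. These approximants have since been applied to many
problems \cite{GY14,GY15,YG15}, used for correcting Pad\'e approximants
\cite{GY16}, and combined with Borel summation \cite{G22}. Related methods
are described in Refs. \cite{YY21,YY24}. To our knowledge, all evidence for
the convergence of the resulting amplitudes $B_k$ is numerical. The closest
theorem \cite{GY12} concerns a different construction, the continued roots,
on finite intervals. Low orders can be misleading, since other extrapolants
have been seen to approach the right value and then leave it \cite{BB,BPW}.
Proofs are available for order-dependent mappings \cite{GKS}, where the
analytic structure of the particular model is used.

In the present paper, we develop a convergence theory for the iterated roots.
It starts by regarding them as compositions of the maps $(w^k+A_k)^{1/k}$.
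Such factorizations are known, at the formal level, in conformal field
theory (see, e.g., Ref. \cite{HT}). Our use of majorants is analogous to that
for power product expansions \cite{GK}. The central observation is that each
step of the iteration acts on suitable coefficients as an averaging with
nonnegative weights.

Section 2 formulates the problem and states three theorems, which are proved
in Secs. 3 and 4. We then treat the Debye-H\"uckel function in Sec. 5, the
quartic oscillator in Sec. 6, and the fluid string in Sec. 7. Section 8
summarizes the results and their limitations.

We go beyond the cited works in three respects: (i) We determine what the
amplitudes can converge to. (ii) We prove convergence, with explicit bounds,
for a class of functions including the string. (iii) We find the exact
leading error and construct corrected amplitudes that are free of it.

\section{Formulation of general problem}

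Let a real function have the asymptotic expansion
\be
\label{ser}
f(g)\simeq f_0(g)\Big(1+\sum_{n\geq1}a_ng^n\Big) \qquad (g\ra0)\; ,
\ee
with a known factor $f_0$. At $g\ra\infty$, let $f_0\simeq Ag^\alpha$ and
$f\simeq Bg^\beta$, where $A,B>0$ and $\gm\equiv\beta-\alpha\neq0$. We pass
to the variable $z=1/g$ and define the reduced function and amplitude
\be
H(z)\equiv z\left[\frac{f(1/z)}{f_0(1/z)}\right]^{1/\gm}\; , \qquad
b\equiv H(+0)=\left(\frac BA\right)^{1/\gm}\; .
\ee
We call $f$ {\it regular} if $f/f_0$ is positive and real-analytic on
$[0,\infty)$, including $g=0$.

\subsection{Iterated root approximants}

The approximants of Ref. \cite{GY},
$$
R_k(g)=f_0(g)\Big(\big(\ldots\big((1+A_1g)^2+A_2g^2\big)^{3/2}+\ldots
\big)^{k/(k-1)}+A_kg^k\Big)^{\gm/k}\; ,
$$
can be written as $R_k=f_0\,[g\,w_k(1/g)]^\gm$, where
\be
w_0(z)=z\; , \qquad w_k=\phi_k(w_{k-1})\; , \qquad
\phi_k(w)=(w^k+A_k)^{1/k}\; .
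\ee
The parameter $A_k$ is fixed by matching the term $g^k$ of series
(\ref{ser}), that is, by the condition $H-w_k=O(z^{-k})$. The amplitudes are
\be
\label{bk}
B_k=Ab_k^\gm\; , \qquad b_k^k=b_{k-1}^k+A_k\; , \qquad b_0=0\; .
\ee
We say that the approximants are {\it real} if all radicands
$b_{k-1}^k+A_k$ are positive and positive roots are taken. Then each $w_k$
is analytic on $[0,\infty)$, with $w_k'>0$ and $w_k(0)=b_k$. Put
\be
\rho\equiv\limsup_{k\ra\infty}|A_k|^{1/k}\; .
\ee

\begin{theorem}
{\rm (a)} The number $\rho$ is finite if and only if series (\ref{ser}) has
a nonzero radius of convergence. For any choice of complex roots in
Eq. (\ref{bk}), $\limsup|b_k|\geq\rho$.

{\rm (b)} If $f$ is regular and the approximants are real, then
\be
\label{limsup}
\limsup_{k\ra\infty}b_k=\max\Big\{\rho,\;\inf_{z>0}H(z)\Big\}\; .
\ee
If, moreover, $\inf H>\rho$, then $H$ is analytic at $z=0$, $H'>0$ on
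$[0,\infty)$, and $\limsup|b_k-b|^{1/k}=\rho/b<1$.
\end{theorem}

Thus, unless $H$ is analytic at $z=0$ with $H'(0)>0$, the true amplitude can
be reached only in the borderline case $\rho=b$. The next two theorems
include this case.

\subsection{Two-sided bounds}

Define the formal {\it residual series} $T_k(w)=w+O(w^{-k})$ by the equation
$H=T_k\circ w_k$, and write, for $k\geq1$,
\be
\label{D}
D_k(w)\equiv-\ln T_k'(w)=\sum_{n>k}\frac{c_{k,n}}{n}\;w^{-n}\; , \qquad
d_{k,n}\equiv\frac{c_{k,n}}{b_k^n}\; .
\ee
For $n\leq k$, we set $c_{k,n}=d_{k,n}=0$. The {\it positivity condition}
means that, in some one order $m\geq1$, the first $m$ radicands are positive
and
\be
\label{pos}
0\leq d_{m,n}\leq M \qquad (n>m)\; .
\ee
For $m=1$, this is a condition on the expansion of $-\ln H'(z)$ in powers
of $A_1/(z+A_1)$. Every bounded nonnegative sequence $d_{1,n}$ corresponds
to a regular function, as is seen by integrating Eq. (\ref{D}).

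\begin{theorem}
Let $f$ be regular and satisfy the positivity condition. Then the
approximants are real. For $k\geq m$, they are monotone in $k$, and for all
$g>0$
\be
\label{bounds}
1\leq\left[\frac{f(g)}{R_k(g)}\right]^{1/\gm}\leq1+\frac Mk\; , \qquad
1\leq\left(\frac{B}{B_k}\right)^{1/\gm}\leq1+\frac Mk\; .
\ee
\end{theorem}

The bounds are uniform in $g$, hence they survive integration with a positive
weight. They therefore hold for the Borel-summed roots
$\int_0^\infty e^{-t}R_k(gt)\,dt$ of a divergent series, whenever the Borel
transform satisfies the assumptions.

\subsection{Universally corrected amplitudes}

The {\it correction exponent} is
\be
\label{om}
\om\equiv\lim_{z\ra+0}\frac{zH'(z)}{H(z)-b}\; .
\ee
It describes the relative correction $g^{-\om}$ to the strong-coupling form
of $f/f_0$.

\begin{theorem}
In addition to the assumptions of Theorem 2, let $d_{m,n}$ have a limit
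$\theta$ as $n\ra\infty$. Then $\om=1+\theta$, and
\be
\label{mean}
\lim_{k\ra\infty}\frac1{\ln k}\sum_{j=1}^k\ln\frac B{B_j}=
\gm\left(1-\frac1\om\right)\; .
\ee
If $\om\leq2$, then $\kp_k\equiv(k-1)A_k/b_{k-1}^k$ tends to $1-1/\om$, and
\be
\label{law}
\frac{B_k}{B}=1-\frac\gm k\left(1-\frac1\om\right)+
o\left(\frac1k\right)\; .
\ee
\end{theorem}

The $1/k$ term depends only on the exponents. Neither the coefficients $a_n$
nor the size of the strong-coupling correction enter it. Consequently, for
$\om\leq2$, the {\it universally corrected amplitudes}
\be
\label{corr}
B_k^*\equiv B_k\exp\left(\frac{\gm\kp_k}{k}\right)\; , \qquad
\widetilde B_k\equiv
B_k\exp\left\{\frac\gm k\left(1-\frac1\om\right)\right\}
\ee
both have the error $o(1/k)$. The first uses exactly the same data as $B_k$.
The second is available when $\om$ is known. The correction exponent itself
is recovered from the weak-coupling series as $\om=\lim(1-\kp_k)^{-1}$.

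\section{Convergence of iterated roots}

\subsection{Recurrence for residual coefficients}

Since $T_k=T_{k-1}\circ\phi_k^{-1}$, we have, for $k\geq2$,
$$
D_k(w)=D_{k-1}\left(w(1-A_kw^{-k})^{1/k}\right)+
\frac{k-1}{k}\,\ln(1-A_kw^{-k})\; .
$$
Comparing the coefficients of $w^{-n}$, with $\nu\equiv n/k$, gives
\be
\label{rec}
c_{k,n}=\sum_{0\leq j\leq\nu}\binom\nu jA_k^j\,c_{k-1,n-jk}
-(k-1)A_k^\nu\,\chi(\nu)\; ,
\ee
where $\chi(\nu)=1$ for integer $\nu$, and the last term is absent otherwise.
The terms with $j>\nu-1$ vanish. The equation $c_{k,k}=0$ yields
$c_{k-1,k}=(k-1)A_k$. Hence the last term of Eq. (\ref{rec}) can be absorbed
into the term $j=\nu-1$, and
\be
\label{rec2}
A_k=\frac{c_{k-1,k}}{k-1}\; , \qquad
c_{k,n}=\sideset{}{'}\sum_{0\leq j\leq\nu-1}\binom\nu jA_k^j\,
c_{k-1,n-jk}\; .
\ee
The prime means that, for integer $\nu$, the coefficient
$\binom\nu{\nu-1}=\nu$ is replaced by $\nu-1$. All numerical coefficients
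in Eq. (\ref{rec2}) are nonnegative.

Suppose that $b_{k-1}>0$ and $A_k\geq0$, and put $p_k\equiv A_k/b_k^k<1$.
Then
\be
\label{pk}
\kp_k=d_{k-1,k}\; , \qquad
\left(\frac{b_k}{b_{k-1}}\right)^k=\frac1{1-p_k}=1+\frac{\kp_k}{k-1}\; .
\ee
For the sequences $d_k=(d_{k,n})_{n>k}$, the recurrence becomes
$d_k=L_kd_{k-1}$, where
\be
\label{L}
(L_kv)_n\equiv\sideset{}{'}\sum_{0\leq j\leq\nu-1}\binom\nu j
p_k^j(1-p_k)^{\nu-j}\,v_{n-jk} \qquad (n>k)\; .
\ee

For $0\leq p<1$ and an integer $0\leq J<\nu$, differentiation in $p$ proves
the identity
\be
\label{beta}
\sum_{j=0}^J\binom\nu jp^j(1-p)^{\nu-j}=
1-(\nu-J)\binom\nu J\int_0^pt^J(1-t)^{\nu-J-1}dt\;\leq\;1\; .
\ee
Take $J=\lfloor\nu\rfloor-1$ and allow for the prime. The weights in
Eq. (\ref{L}) then sum to $1-\sigma_{k,n}$, where, with an absolute
constant $C$,
\be
\label{sigma}
0\leq\sigma_{k,n}\leq C\nu^2p_k^{\max(1,\nu-1)}\; .
\ee
Thus $L_k$ preserves inequalities and does not increase the supremum norm.
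It also preserves limits as $n\ra\infty$, because both $\sigma_{k,n}$ and the
weight of any fixed entry of $v$ tend to zero.

\subsection{Proof of two-sided bounds}

We prove Theorem 2 first. By induction from Eq. (\ref{pos}), for all $k>m$,
\be
\label{max}
0\leq\kp_k\leq M\; , \qquad A_k\geq0\; , \qquad 0\leq d_{k,n}\leq M\; .
\ee
So the approximants are real, and $w_k\geq w_{k-1}$. For $k\geq m$, the series
$D_k$, and hence $T_k$, converges for $|w|>b_k$. By analytic continuation from
large $z$, we have $H(z)=T_k(w_k(z))$ for all $z>0$. For $w>b_k$,
$$
0\leq T_k(w)-w=\int_w^\infty\left(1-e^{-D_k(t)}\right)dt
\leq Mb_k\sum_{n>k}\frac1{n(n-1)}=\frac{Mb_k}{k}\; .
$$
Therefore $w_k\leq H\leq(1+M/k)\,w_k$. This inequality and its limit at
$z\ra0$ give Eq. (\ref{bounds}). \hfill$\square$

\medskip

The same induction estimates $\rho$ when the signs are arbitrary. Suppose
that $|c_{m,n}|\leq Mr^n$ for $n>m$. Run recurrence (\ref{rec2}) from the
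data $Mr^n$, with $b_m$ replaced by $r$. The resulting parameters majorize
$|A_k|$. By Eqs. (\ref{pk}) and (\ref{max}), the corresponding reduced
amplitudes do not exceed $r\exp\{\sum_{k>m}M/[k(k-1)]\}$. Hence
\be
\label{rho}
\rho\leq re^{M/m}\; .
\ee

\subsection{Upper limit of amplitudes}

\begin{lemma}
Let $\rho<r$ and $\rho/r<q<1$. For all large $m$, the series $T_m$ and its
compositional inverse $T_m^{-1}$ converge for $|w|>r$. There, $T_m$ is the
uniform limit of $\phi_k\circ\cdots\circ\phi_{m+1}$, and each of
$|T_m(w)-w|$, $|T_m'(w)-1|$, $|T_m^{-1}(w)-w|$ is at most $q^m$.
\end{lemma}

{\it Proof}. Choose $\rho<r_1<r_2<r_3<r$ with $r_1/r_2<q$. For large $j$ and
$|w|\geq r_2$, the branch $\phi_j(w)=w(1+A_jw^{-j})^{1/j}$ satisfies
$$
|\phi_j(w)-w|\leq|A_j|\,|w|^{1-j}\leq r_2(r_1/r_2)^j\; .
$$
For large $m$, the compositions starting from $|w|\geq r_3$ thus remain in
$|w|\geq r_2$. They converge uniformly, with a total displacement
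$O((r_1/r_2)^m)$. The limit has the Laurent series $T_m$, since the
composition ending with $\phi_k$ agrees with $T_m$ up to $O(w^{-k})$. Cauchy's
estimate bounds the derivative for $|w|\geq(r_3+r)/2$. The inverse is the
fixed point of the contraction $\zeta\mapsto w+\zeta-T_m(\zeta)$ of the disk
$|\zeta-w|\leq q^m$. \hfill$\square$

\medskip

{\it Proof of Theorem 1}. If series (\ref{ser}) converges, so does $D_1$, and
Eq. (\ref{rho}) gives $\rho<\infty$. If $\rho<\infty$, then
$H=T_m\circ w_m$ converges near infinity by the lemma. The inequality
$|A_k|\leq|b_k|^k+|b_{k-1}|^k$ completes part (a).

For part (b), let $\Omega$ be the set of $z\geq0$ with
$\limsup w_k(z)>\rho$. By the lemma, it contains all large $z$. It is a
half-line, because each $w_k$ is increasing. If $z_1\in\Omega$, there are
$r>\rho$ and arbitrarily large $m$ with $w_m(z_1)>r$. Then $w_k$ converges
to $T_m\circ w_m$ in a neighborhood of $[z_1,\infty)$. The limit is analytic,
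has a positive derivative, exceeds $\rho$, and coincides with $H$ by analytic
continuation. In particular, $\Omega$ is open in $[0,\infty)$.

Suppose that $0\in\Omega$. Then $b_k\ra b=\inf H>\rho$. For large $k$, we have
$b=T_k(b_k)$, so that $|b_k-b|\leq q^k$ eventually, for any $q>\rho/b$. This
rate is exact, since Eq. (\ref{bk}) gives
$|A_k|\leq k(b+o(1))^{k-1}|b_k-b_{k-1}|$.

Suppose that $0\notin\Omega$. Then $\limsup b_k=\rho$ by part (a), and
$\Omega=(z_0,\infty)$ with $z_0\geq0$. If we had $H>r>\rho$ on $\Omega$, then
$w_m=T_m^{-1}\circ H$ would hold there for all large $m$. This would give
$w_m(z_0)\geq r-q^m$, hence $z_0\in\Omega$, which is false. Thus
$\inf H\leq\rho$, and Eq. (\ref{limsup}) holds in both cases.
\hfill$\square$

\section{Universality of leading error}

In this section, we prove Theorem 3. The constants $C$ may depend on $f$,
but not on the running indices.

\subsection{Error law in the mean}

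Introduce the increasing functions
$$
\eta_j(z)\equiv\ln\frac{w_j(z)}{b_j}\; , \qquad
\eta(z)\equiv\ln\frac{H(z)}{b}=\lim_{j\ra\infty}\eta_j(z)\; .
$$
From $\ln H'=\ln w_m'-D_m(w_m)$ and $z\eta_m'/\eta_m\ra1$, we get
$$
\frac{zH''}{H'}=z\eta_m'\sum_{n>m}d_{m,n}e^{-n\eta_m}+O(z)\;\ra\;\theta
\qquad (z\ra0)\; .
$$
Since $0<H'\leq w_m'$, l'H\^opital's rule applies to Eq. (\ref{om}) and gives
$\om=1+\theta$. Equivalently, $d\ln\eta/d\ln\eta_m\ra\om$.

For $j>m$, the equality $w_j^j-b_j^j=w_{j-1}^j-b_{j-1}^j$ reads
\be
\label{eta}
e^{j\eta_j}-1=e^{-\lambda_j}\left(e^{j\eta_{j-1}}-1\right)\; , \qquad
\lambda_j\equiv j\ln\frac{b_j}{b_{j-1}}\; ,
\ee
where $0\leq p_j\leq\lambda_j\leq M/(j-1)$. Thus $\eta_j\leq\eta_{j-1}$. The
derivative $d\ln(e^x-1)/d\ln x=x/(1-e^{-x})$ is increasing and lies between
$1$ and $1+x$. Differentiating Eq. (\ref{eta}) and, respectively, applying
the mean value theorem to it, we obtain
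\be
\label{eta2}
\frac{d\ln\eta_j}{d\ln\eta_{j-1}}\geq1\; , \qquad
0\leq\lambda_j-\ln\frac{\eta_{j-1}}{\eta_j}\leq
j\eta_{j-1}\lambda_j\leq2M\eta_{j-1}\; .
\ee

Fix $\om'>\om$. By the first inequality, $d\ln\eta/d\ln\eta_j\leq\om'$ in an
interval of small $z$ that is the same for all $j\geq m$. Define $z_j$ by
$\eta(z_j)=1/j$, and let $j_0\geq m$ be so large that $z_{j_0}$ lies in this
interval. From $\eta_j\geq\eta$ and Theorem 2, we have
$1\leq j\eta_j(z_j)\leq1+M$. Integrating from $z_k$ to $z_j$ gives
$$
\eta_j(z_k)\leq\frac{1+M}{j}\left(\frac jk\right)^{1/\om'}
\qquad (j_0\leq j\leq k)\; .
$$
The sum of these bounds over $j\leq k$ is at most $C$. Summing the second
relation (\ref{eta2}) at $z=z_k$, we therefore find, uniformly for
$j_0\leq j\leq k$,
\be
\label{sum}
\sum_{i=j+1}^k\lambda_i=\ln\left[k\eta_j(z_k)\right]+O(1)
\leq\left(1-\frac1{\om'}\right)\ln\frac kj+C\; .
\ee

For $j=j_0$, we have $\eta_j(z_k)=k^{-1/\om+o(1)}$, so that the sum equals
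$(1-1/\om+o(1))\ln k$. Summation by parts, with $0\leq k\ln(b/b_k)\leq M$,
shows that the same sum is $\sum_{i\leq k}\ln(b/b_i)+O(1)$. This proves
Eq. (\ref{mean}).

\subsection{Loss of memory of initial coefficients}

From now on $\om\leq2$, that is, $\theta\leq1$. We take $\om'=20/9$ and
enlarge $j_0$ so that $p_k\leq1/16$ for $k>j_0$.

Let us apply $L_k$ to the sequence $u_n=n^{-1/2}$. For $j\leq\nu/2$,
convexity gives
$$
\frac{u_{n-jk}}{u_n}=\left(1-\frac j\nu\right)^{-1/2}\leq
1+2(\sqrt2-1)\frac j\nu\leq1+\frac{5j}{6\nu}\; .
$$
The weighted sum of $j/\nu$ is at most $p_k$, by Eq. (\ref{beta}) and the
equality $\frac j\nu\binom\nu j=\binom{\nu-1}{j-1}$. The terms with
$\nu/2<j\leq\nu-1$ have $j\geq2$. They contribute to $(L_ku)_n/u_n$ at most
$\sqrt\nu\,2^\nu p_k^{\max(2,\nu/2)}\leq Cp_k^2$. Hence
$L_ku\leq(1+5p_k/6+Cp_k^2)\,u$. Since $\sum p_k^2<\infty$, estimate
(\ref{sum}) yields
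\be
\label{lyap}
L_k\cdots L_{j+1}u\leq C\,(k/j)^{11/24}\,u \qquad (j_0\leq j\leq k)\; .
\ee

Iterating the equation $d_k-\theta=L_k(d_{k-1}-\theta)-\theta\sigma_k$, we get
$$
d_k-\theta=L_k\cdots L_{j_0+1}(d_{j_0}-\theta)
-\theta\sum_{j=j_0+1}^kL_k\cdots L_{j+1}\sigma_j\; .
$$
The operators preserve limits, so $|d_{j_0}-\theta|\leq\ep+C_\ep u$ for every
$\ep>0$. By Eq. (\ref{lyap}), the first term then tends to zero as
$k\ra\infty$, uniformly in $n>k$. By Eq. (\ref{sigma}),
$\sigma_j\leq Cj^{-1/2}u$, and so the sum lies between $0$ and $Ck^{1/2}u$.
Consequently, uniformly in $n>k$,
\be
\label{far}
\theta-C\sqrt{k/n}-o(1)\leq d_{k,n}\leq\theta+o(1) \qquad (k\ra\infty)\; .
\ee

\subsection{Approach to fixed point}

We compare upper and lower limits, in the manner of Barles and Perthame
\cite{BP}. Denote by $\kp_+$ and $\kp_-$ the upper and lower limits of
$\kp_k$. By Eq. (\ref{far}), $\kp_+\leq\theta\leq1$. For $x\geq0$, define
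$$
U(x)\equiv\limsup_{k\ra\infty}\,\max_{n\leq xk}d_{k,n}\; , \qquad
V(x)\equiv\liminf_{k\ra\infty}\,\inf_{n\geq xk}d_{k,n}\; .
$$
Both functions are nondecreasing and vanish for $x\leq1$. By
Eq. (\ref{far}), both tend to $\theta$ at infinity.

For bounded $n/j>1$, Eqs. (\ref{pk}) and (\ref{L}) give
\be
\label{loc}
d_{j,n}=\left(1-\frac{n\kp_j}{j^2}\right)d_{j-1,n}+
\frac{n\kp_j}{j^2}\;d_{j-1,n-j}+O(j^{-2})\; .
\ee
The only exception is $n=2j$, where the error is $O(1/j)$. We claim that,
for $x>1$ and $h>0$,
\begin{align}
U(x)&\leq e^{-\kp_-h}\,U(x+h)+(1-e^{-\kp_-h})\,U(x+h-1)\; ,\label{U}\\
V(x)&\geq e^{-\kp_+h}\,V(x+h)+(1-e^{-\kp_+h})\,V(x-1)\; .\label{V}
\end{align}

To prove Eq. (\ref{U}), take a sequence of pairs $k<n\leq xk$, with
$k\ra\infty$, $d_{k,n}\ra U(x)$, and $n/k\ra y$. Put
$l=\lceil n/(y+h)\rceil$ and iterate Eq. (\ref{loc}) over $l<j\leq k$ at fixed
$n$. Up to $o(1)$, this represents $d_{k,n}$ as a convex combination of
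$d_{l,n}\leq U(x+h)+o(1)$ and of the numbers
$d_{j-1,n-j}\leq U(x+h-1)+o(1)$. As $\sum_{l<j\leq k}n/j^2\ra h$, the weight
of $d_{l,n}$ lies between $e^{-\kp_+h}-o(1)$ and $e^{-\kp_-h}+o(1)$. The
monotonicity of $U$ now gives Eq. (\ref{U}).

For Eq. (\ref{V}), take pairs $n\geq xk$ with $d_{k,n}\ra V(x)$ and
$n/k\ra y\leq\infty$. If $y=\infty$, then $V(x)=\theta$ by Eq. (\ref{far}),
and the claim is evident. Otherwise, repeat the argument with
$l=\lfloor n/(y+h)\rfloor$, using $d_{l,n}\geq V(x+h)-o(1)$ and
$d_{j-1,n-j}\geq V(x-1)-o(1)$.

Let $1/h$ be an integer, and sum inequalities (\ref{U}) and (\ref{V}) over
the points $x,x+h,x+2h,\ldots$. The sums telescope, and the limit $h\ra0$
gives
$$
U(x)\leq\theta(1-\kp_-)+\kp_-\int_{x-1}^xU(t)\,dt\; , \qquad
V(x)\geq\theta(1-\kp_+)+\kp_+\int_{x-1}^xV(t)\,dt\; .
$$
With the equality sign, this is the equation of the classical ruin problem
\cite{Fe}. For $1<x\leq2$, the integrals start at $t=1$, and iteration yields
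\be
\label{two}
U(2)\leq\theta(1-\kp_-)e^{\kp_-}\; , \qquad
V(2)\geq\theta(1-\kp_+)e^{\kp_+}\; .
\ee

For $n/2<j<n$, Eq. (\ref{L}) reduces to $d_{j,n}=(1-p_j)^{n/j}d_{j-1,n}$. In
particular, $d_{\lfloor n/2\rfloor,n}$ and $d_{\lceil n/2\rceil,n}$ differ by
$O(1/n)$. Recalling that $\kp_n=d_{n-1,n}$, we obtain
\be
\label{avg}
V(2)-o(1)\leq\kp_ne^{\bar\kp_n}\leq U(2)+o(1)\; , \qquad
\bar\kp_n\equiv\sum_{n/2<j<n}\frac{n}{j^2}\;\kp_j\; .
\ee
The weights in $\bar\kp_n$ sum to $1+o(1)$. Hence Eqs. (\ref{two}) and
(\ref{avg}) imply
\be
\label{pm}
\kp_+\leq\theta(1-\kp_-)\; , \qquad \kp_-\geq\theta(1-\kp_+)\; .
\ee
For $\theta<1$, subtraction gives $\kp_+=\kp_-$.

For $\theta=1$, we get $\kp_++\kp_-=1$, so that
\be
\label{edge}
\kp_-e^{\kp_+}-o(1)\leq\kp_ne^{\bar\kp_n}\leq\kp_+e^{\kp_-}+o(1)\; .
\ee
Here $\kp_->0$ by Eq. (\ref{avg}), because Eq. (\ref{V}), with large $h$,
gives $V(2)>0$. Take a subsequence along which $\kp_n\ra\kp_+$. The right
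inequality (\ref{edge}) forces $\bar\kp_n\ra\kp_-$. This is an average, with
weights at least $1/n$, of numbers that are at least $\kp_--o(1)$. Therefore
there are indices $n'$ with $n'/n\ra1$ and $\kp_{n'}\ra\kp_-$. Since $\kp_j$
is bounded, also $\bar\kp_{n'}\ra\kp_-$. The left inequality (\ref{edge}) at
$n'$ gives $\kp_-e^{\kp_+}\leq\kp_-e^{\kp_-}$. Thus again $\kp_+=\kp_-$.

By Eq. (\ref{pm}), the limit of $\kp_k$ is $\theta/(1+\theta)=1-1/\om$.
Finally,
$$
\ln\frac b{b_k}=\sum_{j>k}\frac1j\ln\left(1+\frac{\kp_j}{j-1}\right)
=\frac{1-1/\om+o(1)}{k}\; ,
$$
which is Eq. (\ref{law}). \hfill$\square$

\section{Debye-H\"uckel function}

The first example of Ref. \cite{GY} is
\be
f(g)=\frac2g-\frac2{g^2}\left(1-e^{-g}\right)\; ,
\ee
with $f_0=1$, $\gm=-1$, $B=2$, and $b=1/2$. The amplitudes reported there
decrease from $B_1=3$ to $B_7=2.009$. Nevertheless, {\it they do not
converge to $2$, for any choice of the roots}. By Theorem 1(a), it suffices
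to prove that $\rho>1/2$.

The reduced function is
$$
H=\frac{s}{2(s-1)}\; , \qquad s(g)\equiv g+\frac{g}{e^g-1}\; .
$$
The derivative $s'$ vanishes at the nonzero solutions of $e^g=1+g$. There are
infinitely many of them, since otherwise Hadamard's factorization would make
$e^g-1-g$ a polynomial times an exponential. They satisfy
$e^{{\rm Re}\,g}=|1+g|$, so we can choose one, $g_c$, with
$x\equiv{\rm Re}\,g_c\geq3$.

Join $0$ to $x$ along the real axis, where $s>1$ for $g>0$, and then join $x$
to $g_c$ vertically. On the vertical segment, $|g|<|1+g_c|=e^x$, hence
$$
{\rm Re}\,s\geq x-\frac{e^x}{e^x-1}>1\; .
$$
Thus $|H|>1/2$ on the whole path, and $H$ is finite except at $g=0$. By
compactness, $|H|>r$ there, for some $r>1/2$.

Suppose that $\rho\leq1/2$. By Lemma 1, for large $m$, the function
$T_m^{-1}\circ H$ continues $w_m$ analytically along the path. Its derivative
vanishes at $z_c=1/g_c$. All $A_k$ are rational, so $w_m'$ is a nonzero
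algebraic function over $\mathbb Q(z)$. Its minimal equation $P(z,w_m')=0$
has rational coefficients, with $P(z,0)\not\equiv0$. Since $P(z_c,0)=0$, both
$g_c$ and $e^{g_c}=1+g_c$ are algebraic. This contradicts the
Hermite-Lindemann theorem, according to which the exponential of a nonzero
algebraic number is transcendental. Therefore
\be
\liminf_{k\ra\infty}|B_k|\leq\frac1\rho<2\; .
\ee

\section{Quartic anharmonic oscillator}

For the ground-state energy of the quartic oscillator, $\gm=1/3$, and the
weak-coupling series has zero radius of convergence \cite{BW,Si}. By
Theorem 1(a), $\rho=\infty$, and
\be
\limsup_{k\ra\infty}|B_k|=\infty\; .
\ee
So the breakdown in the fourth order, noticed in Ref. \cite{GY}, cannot be
cured by admitting complex roots and going further.

Nor can it be cured by correcting a fixed approximant $f^*$ with iterated
roots, as in Secs. 10.4 and 10.5 of Ref. \cite{GY}. Let $f^*$ be analytic and
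nonzero at $g=0$ and have the amplitude $B^{(0)}$. One writes
$f=f^*(1+cg^lF)$, with $F(0)=1$, and replaces $F$ by its iterated root of
exponent $-l$. The resulting amplitude is $B^{(0)}(1+c\,b_k^{-l})$, where
$b_k$ refers to $F$. The series of $F$ also diverges, hence
$|b_k|\ra\infty$ along a subsequence. The only possible limit is thus the
uncorrected value $B^{(0)}$.

For the same reason, the amplitudes (\ref{bk}) of any divergent series have
no finite nonzero limit. Convergence requires a preliminary transformation
of the series, such as Borel's.

\section{Oscillating fluid string}

The energy of a string between two walls of stiffness $g$ is \cite{GY,Kl}
\be
E(g)=\frac{\pi^2}{8g^2}\left(1+\frac{g^2}{32}+
\frac g4\sqrt{1+\frac{g^2}{64}}\right)\; .
\ee
Taking $g/8$ as the variable, which does not change the approximants, we have
$$
H(z)=1+\sqrt{z^2+1}\; , \qquad \gm=\om=b=2\; , \qquad
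B=\frac{\pi^2}{128}\; .
$$

\subsection{Positivity condition}

Here $A_1=1$, and $-\ln H'=\frac12\ln(z^2+1)-\ln z$, with $z=w-1$, gives
$$
c_{1,n}=1-{\rm Re}\,(1+i)^n \qquad (n\geq0)\; .
$$
These coefficients change sign, but positivity appears after two more steps.
Recurrence (\ref{rec2}) yields $A_2=1$, $A_3=3/2$, and
$$
\begin{array}{c|ccccccc}
n       & 2 & 3 & 4 & 5    & 6    & 7     & 8   \\ \hline
c_{1,n} & 1 & 3 & 5 & 5    & 1    & -7    & -15 \\
c_{2,n} & 0 & 3 & 6 & 25/2 & 18   & 189/8 & 22  \\
c_{3,n} & 0 & 0 & 6 & 25/2 & 45/2 & 357/8 & 72
\end{array}
$$
Since $b_3^3=2\sqrt2+3/2>4.328$, we have $b_3>1.6$. Hence $0<d_{3,n}<2$ for
$4\leq n\leq8$.

For larger $n$, we complete the binomial sums. The numbers
$(-1)^j\binom\nu j$ sum to zero and have a constant sign for $j>\nu$. For
$\nu\geq1$, this gives
$\sum_{j>\nu}|\binom\nu j|=\binom{\nu-1}{\lfloor\nu\rfloor}\leq\{\nu\}$,
where $\{\nu\}$ is the fractional part. Therefore
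\be
\label{tail}
\Big|\sum_{0\leq j\leq\nu}\binom\nu jt^j-(1+t)^\nu\Big|\leq\{\nu\}\,|t|^\nu
\qquad (|t|\leq1)\; .
\ee
Apply this to Eq. (\ref{rec}) for $k=2$, with $t=1$ and $t=1/(2i)$. We get
$$
c_{2,n}=2^{n/2}-{\rm Re}\,\xi^n+\delta_n\; , \qquad
\xi\equiv\sqrt{1+2i}\; , \qquad |\delta_n|\leq1\; .
$$
The bound holds for $n=0,1$ as well, by inspection.

Next, take $k=3$, $\nu=n/3$, with $t=A_3/2^{3/2}$ and $t=A_3/\xi^3$. The two
errors (\ref{tail}) and the last term of Eq. (\ref{rec}) total at most
$2(3/2)^\nu$. By Eq. (\ref{beta}), with $p=3/5$, the remainders $\delta_n$
contribute at most $(5/2)^\nu$. Thus
$$
|c_{3,n}-b_3^n|\leq|\xi^3+3/2|^\nu+(5/2)^\nu+2(3/2)^\nu\; .
$$
As ${\rm Re}\,\xi^3<-0.3$, we have
$|\xi^3+3/2|^2=5^{3/2}+9/4+3\,{\rm Re}\,\xi^3<3.54^2$. Consequently,
\be
|d_{3,n}-1|\leq0.82^{n/3}+0.58^{n/3}+2\cdot0.35^{n/3}\; .
\ee
The right-hand side is below $0.84$ for $n\geq9$ and tends to zero. So
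Theorems 2 and 3 apply, with $m=3$, $M=2$, and $\theta=1$.

\subsection{Iterated and corrected amplitudes}

We conclude that the approximants are real in all orders and that, for
$k\geq3$,
\be
B_k\leq\frac{\pi^2}{128}\leq\left(1+\frac2k\right)^2B_k\; , \qquad
B_k=\frac{\pi^2}{128}\left[1-\frac1k+o\left(\frac1k\right)\right]\; .
\ee
This accounts for the error of $-13\%$ found in Ref. \cite{GY} at $k=7$. The
corrected amplitude is $\widetilde B_k=e^{1/k}B_k$.

The above table gives $A_4=2$, $A_5=25/8$, $A_6=9/2$, and $A_7=119/16$.
Substitution into Eqs. (\ref{bk}) and (\ref{corr}) results in
$$
\begin{array}{c|ccccc}
k                & 3     & 4     & 5     & 6     & 7     \\ \hline
B_k/B            & 0.664 & 0.752 & 0.809 & 0.843 & 0.868 \\
\widetilde B_k/B & 0.927 & 0.966 & 0.988 & 0.996 & 1.001
\end{array}
$$
Without the knowledge of $\om$, one gets $B_7^*/B=1.04$. The error of
$\widetilde B_k$ changes sign near $k=7$, so its smallness there is partly
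accidental. One particular seventh-order approximant of Ref. \cite{GY} is
closer still, at $-0.02\%$, but no convergence result is known for that
construction.

\subsection{Convergence to wrong amplitude}

Since $\kp_k\ra1/2$ and $b_k\ra2$, the string has $\rho=2$. Consider its
deformation
$$
H(z)=1+\sqrt{(z-a)^2+1} \qquad (0<a<1)\; .
$$
The shift changes only the first parameter, to $A_1=1-a$. All approximants
remain real, and $b_k$ is nondecreasing. Equation (\ref{limsup}) gives
$b_k\ra2$, whereas $b=1+\sqrt{1+a^2}$. Thus even real, monotone, and
convergent amplitudes can have a wrong limit, and the positivity condition
cannot be replaced by $A_k\geq0$.

\section{Conclusion}

We have given a convergence theory for the strong-coupling amplitudes of
iterated root approximants. For regular functions with real approximants,
the upper limit of the reduced amplitudes is given by Eq. (\ref{limsup}).
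Under the positivity condition, the approximants bracket the sought function
at all couplings. When the residual coefficients have a limit and $\om\leq2$,
the $1/k$ term of the error is universal, and the corrected amplitudes
(\ref{corr}) remove it.

For the Debye-H\"uckel function (Sec. 5), the amplitudes do not converge to
the true value, in spite of their accuracy in low orders. For the quartic
oscillator (Sec. 6), they are unbounded. For the fluid string (Sec. 7), they
converge with the relative error $-1/k+o(1/k)$, which the correction reduces
to $o(1/k)$.

Two limitations remain. The positivity condition involves all coefficients,
so it cannot be verified from a truncated series alone. For $\om>2$, the
error law is proved only in the mean form (\ref{mean}), and the case $\om<1$
lies outside Theorem 3.

\end{document}
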